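\documentclass[11pt,twoside]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\E{\mathsf{E}}
\def\Gr{{\mathbf G}}
\def\a{\alpha}
\def\o{\omega}
\def\la{\lambda}
\def\La{\Lambda}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\cov{{\rm cov}}

\title{On Ruzsa's covering lemma for arbitrary sumsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Annotation.
\end{center}

{\it\small
We prove that if $A$ and $B$ have density $\a$ in an arbitrary finite abelian group, then $\a^{-1}(\log\log(1/\a))^{O(1)}$ translates of $A+B$ cover the group. This improves Shkredov's bound $\a^{-1}\log(1/\a)+1$ and is optimal up to the doubly logarithmic factor. We also extend Shkredov's bound to higher sumsets, which answers a question of his.
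}

\section{Introduction}

Let $\Gr$ be a finite abelian group of order $N$. The {\it covering number} $\cov(S)$ of a non--empty set $S\subseteq\Gr$ is the least size of a set $X$ with $S+X=\Gr$. Always $\cov(S)\ge N/|S|$. For a dense random set the truth is larger by a factor of order $\log N$, see \cite{BJR}. Difference sets behave much better: Ruzsa's covering lemma \cite{Ruzsa} shows that
\begin{equation}\label{f:Ruzsa}
\cov(A-A)\le\a^{-1}
\end{equation}
for any set $A$ of density $\a=|A|/N$.

The packing argument behind \eqref{f:Ruzsa} says nothing about $A+A$, or about the sum of two unrelated sets $A,B$ of densities $\a,\beta$. Di Nasso's quantitative form of Jin's theorem \cite{DiNasso} gives $\cov(A+B)\le(\a\beta)^{-1}$ in cyclic groups. Shkredov \cite[Theorem 3]{Shkredov} proved that in every finite abelian group
\begin{equation}\label{f:Shkredov}
\cov(A+B)\le\frac1\a\log\frac1\beta+1\,.
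\end{equation}
Subgroups show that the factor $1/\a$ is needed, and a random set $A$ together with $B=\{0\}$ shows that the logarithm is needed. In the second example, however, $B$ is far smaller than $A$. For sets of comparable size there is a gap of $\log(1/\a)$ between \eqref{f:Ruzsa} and \eqref{f:Shkredov}. Our main result reduces this gap exponentially, with no assumption on the group.

\begin{theorem}\label{t:main}
There is an absolute constant $C\ge1$ with the following property. Let $\Gr$ be a finite abelian group and $A,B\subseteq\Gr$ be sets of densities $\a\ge\beta>0$. Then
\begin{equation}\label{f:main}
\cov(A+B)\le\frac C\a\left(\log\frac\a\beta+\log\log\frac{16}\a\right)^C .
\end{equation}
\end{theorem}

For small $\a$ this is stronger than \eqref{f:Shkredov} whenever $\log(\a/\beta)\le(\log(1/\a))^c$, where $c>0$ is absolute. We expect that $O(\a^{-1}\log(2\a/\beta))$ translates suffice in every finite abelian group, but we do not prove this; see Section \ref{sec:concluding}.

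Following \cite{ABS}, call $U\subseteq\Gr$ {\it $k$--universal} if it contains a translate of every set of at most $k$ elements. By \eqref{f:Shkredov} such a set meets $A+B$ once both densities exceed roughly $k^{-1}\log k$. Theorem \ref{t:main} lowers this threshold.

\begin{corollary}\label{c:universal}
Every $k$--universal subset of $\Gr$ meets $A+B$, provided that $A$ and $B$ have densities at least $Ck^{-1}(\log\log16k)^C$.
\end{corollary}

The complement of a subgroup of index $k+1$ shows that density $1/(k+1)$ is not enough.

Our second result generalizes \eqref{f:Shkredov} to higher sumsets. Put $\Delta_k(B)=\{(b,\dots,b):b\in B\}\subseteq\Gr^k$. It was asked in \cite[Section 5]{Shkredov} whether $A^k-\Delta_k(A)$ has bounded covering number in $\Gr^k$ when $A$ is dense. The answer is positive.

\begin{theorem}\label{t:higher}
Let $A_1,\dots,A_k,B\subseteq\Gr$ have positive densities $\a_1,\dots,\a_k,\beta$. Then
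\[
\cov(A_1\times\dots\times A_k+\Delta_k(B))\ll\frac{k^4}{\a_1\cdots\a_k}\log\frac{2k}\beta\,.
\]
\end{theorem}

Again subgroups show that the factor $(\a_1\cdots\a_k)^{-1}$ is necessary.

\bigskip

Let us explain where the difficulty of Theorem \ref{t:main} lies, taking $\a=\beta$. In $\F_2^n$ the classical construction of linear covering codes (see \cite{CHLL}) gives a subspace $V$ of size $O(1/\a)$ with $|A+V|,|B+V|>N/2$, and then $A+B+V=\Gr$. In general there is no such $V$. For instance, if $\Gr=(\Z/4\Z)^n$ and $A$ is a union of cosets of $2\cdot\Gr$, then $|A+V|\le|V|^{1/2}|A|$ for every subgroup $V$. One can work in successive quotients, but each of them costs a constant factor, and a group of large rank and exponent may require many.

We use instead the inclusion
\begin{equation}\label{f:pattern}
(A+Z)+\{b:b+Z\subseteq B\}\subseteq A+B
\end{equation}
(compare the basic inclusion in \cite[Section 2]{Shkredov}). Suppose that $Z$ has $L\approx\log(1/\beta)$ elements, that $|A+Z|\gg L|A|$, and that $B$ contains at least $e^{-\ell L}|B|$ translates of $Z$, where $\ell\ge1$. Then \eqref{f:Shkredov} and \eqref{f:pattern} give $\cov(A+B)\ll\ell/\a$. Such a pattern $Z$ need not exist. We create one by adding to both sets a Bohr set of small dimension, taken inside a suitable one--dimensional coset progression. The frequencies of this Bohr set have to respect the popular differences of $A$, which we control by Sanders' Bogolyubov--Ruzsa lemma \cite{Sanders}. The other main ingredient is Proposition \ref{p:comparison}: if $\cov(A+B)>1/\a$, then $A$ and $B$ have comparable local densities on {\it every} low--dimensional approximate subgroup.

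\section{Definitions and notation}\label{sec:def}

Logarithms are natural, $[n]=\{1,\dots,n\}$, and the constants in $O(\cdot)$, $\ll$, $\gg$ are absolute. We often use that $S'\subseteq S+Y$ implies $\cov(S)\le|Y|\,\cov(S')$. Bound \eqref{f:Shkredov} will be applied in the form
\begin{equation}\label{f:basic}
\cov(E+F)\le\frac N{|E|}\log\frac{eN}{|F|}\,,
\end{equation}
valid for all non--empty $E,F\subseteq\Gr$. (Indeed, more than $\frac N{|E|}\log\frac N{|F|}$ random translates of $E$ leave on average fewer than $|F|$ points uncovered, and such a union meets every set $g-F$.)

For a non--empty set $E$, an element $z$ and a set $S$ put
\[
\o_E(z)=\frac{|E\cap(E+z)|}{|E|}\,,\qquad
\o_E(S)=\sum_{z\in S}\o_E(z)=\frac1{|E|}\sum_{x\in E}|E\cap(x+S)|\,.
\]
Note that $\o_E(z)=\o_E(-z)$. The additive energy $\E(S)$ is the number of solutions to $z_1-z_2=z_3-z_4$ in $S$.

We need a version of the Bourgain systems of Green and Sanders \cite{GS}. Let $d\ge1$. A {\it system of dimension at most $d$} is a family $P=(P_r)_{r>0}$ of symmetric subsets of $\Gr$ containing $0$ such that
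\[
P_r+P_s\subseteq P_{r+s}\quad\mbox{and}\quad|P_{2r}|\le2^d|P_r|\qquad\mbox{for all }r,s>0\,.
\]
The sets $P_r$ increase with $r$, and $|P_R|\le(2R/r)^d|P_r|$ for $R\ge r$. The main example is a {\it progression system} with $k\ge1$ generators,
\[
P_r=H+\{j_1x_1+\dots+j_kx_k~:~j_i\in\Z,\ |j_i|\le r\ell_i\}\,,
\]
where $H$ is a subgroup and the lengths $\ell_i$ are non--negative reals. Here $P_{2r}$ is covered by $3^k$ translates of $P_r$, so the dimension is at most $2k$. If the lengths are integers, then $P_j$ is the $j$--fold sumset of $P_1$ for every positive integer $j$.

The first lemma is Bourgain's choice of a regular radius \cite{Bourgain}.

\begin{lemma}\label{l:regular}
Let $P$ have dimension at most $d$, let $s>0$, $0<\eps\le1$ and $u\ge4ds/\eps$. Then there is $r$ with $u\le r-s$, $r+s\le2u$ and $|P_{r+s}|\le(1+\eps)|P_{r-s}|$.
\end{lemma}
\begin{proof}
Put $J=\lceil d/\eps\rceil$, so that $2Js\le u$. The product of the ratios $|P_{u+2is}|/|P_{u+2(i-1)s}|$, $i\in[J]$, is at most $2^d$. Hence one of them is at most $2^\eps\le1+\eps$.
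\end{proof}

\begin{lemma}\label{l:counts}
Let $P$ have dimension at most $d$, let $r>0$, and let $E$ have density $\gamma>0$.

\noindent$(i)$ We have $\o_E(P_r)\ge\gamma2^{-d}|P_r|$. For any $\eps>0$ at most $\eps|E|$ points $x\in E$ satisfy $|E\cap(x+P_r)|\le\eps\gamma2^{-d}|P_r|$.

\noindent$(ii)$ If $|E\cap(x+P_r)|\le u$ for all $x\in E$, then $|E+P_r|\ge2^{-d}|E||P_r|/u$.

\noindent$(iii)$ For $R\ge r$ we have $\o_E(P_R)\le(18R/r)^d\o_E(P_r)$.
\end{lemma}
\begin{proof}
Parts $(i)$ and $(ii)$ follow from
\[
\sum_{x\in E}\frac{2^{-d}|P_r|}{|E\cap(x+P_r)|}
\le\sum_{x\in E}\ \sum_{y\in x+P_{r/2}}\frac1{|E\cap(y+P_{r/2})|}=|E+P_{r/2}|\le N
\]
and the inequalities of Cauchy--Schwarz and Markov.

For $(iii)$ choose a maximal set of centres whose non--zero differences lie outside $P_{r/2}$, and partition $\Gr$ into cells, the cell of a centre $c$ lying in $c+P_{r/2}$. Call two cells adjacent if their centres differ by an element of $P_{R+r}$. Each cell is adjacent to at most $|P_{R+5r/4}|/|P_{r/4}|\le(18R/r)^d$ cells. Points differing by an element of $P_R$ lie in adjacent cells, and points of one cell differ by an element of $P_r$. So, if $n_c$ is the number of points of $E$ in the cell of $c$, then
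\[
|E|\o_E(P_R)\le\sum_{c,c'\ \rm adjacent}n_cn_{c'}\le(18R/r)^d\sum_cn_c^2\le(18R/r)^d|E|\o_E(P_r)\,.\qedhere
\]
\end{proof}

The next lemma collects the known structural results that we use.

\begin{lemma}\label{l:Freiman}
Let $M\ge2$, and let $S\subseteq\Gr$ be a non--empty set with $\E(S)\ge|S|^3/M$. Then there are $x\in\Gr$ and a progression system $P$ with integer lengths and dimension $(\log2M)^{O(1)}$ such that
\[
P_1\subseteq2S-2S\,,\qquad|P_1|\ge e^{-(\log2M)^{O(1)}}|S|\,,\qquad|S\cap(x+P_1)|\ge M^{-O(1)}|P_1|\,.
\]
\end{lemma}
\begin{proof}
The Balog--Szemer\'edi--Gowers theorem (see \cite[Section 2.5]{TV}) gives $S'\subseteq S$ with $|S'|\ge M^{-O(1)}|S|$ and $|S'+S'|\le M^{O(1)}|S'|$. By \cite[Theorem 1.1]{Sanders} the set $2S'-2S'$ contains a symmetric coset progression $P_1$ with $O(\log^62M)$ generators and of size at least $\exp(-O(\log^72M))|S'|$. The Pl\"unnecke--Ruzsa inequality gives $|S'+P_1|\le|3S'-2S'|\le M^{O(1)}|S'|$. Finally, the average of $|S'\cap(x+P_1)|$ over $x\in S'+P_1$ equals $|S'||P_1|/|S'+P_1|$.
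\end{proof}

\section{On local coverings}\label{sec:local}

We start with two covering lemmas. The first is the argument of Rogers \cite{Rogers}.

\begin{lemma}\label{l:Rogers}
Let $E,S,W\subseteq\Gr$ be non--empty, $0\in W=-W$ and $|W|\le|S|$. Put $\kappa=|E+W-S|/|S|$. Then $E$ is covered by at most $\kappa(\log(|S|/|W|)+2)$ translates of $S+W+W$.
\end{lemma}
\begin{proof}
Let $X$ consist of $\lceil\kappa\log(|S|/|W|)\rceil$ independent uniform elements of $E+W-S$. The expected size of $U=(E+W)\setminus(S+X)$ is at most $|E+W||W|/|S|\le\kappa|W|$. Fix $X$ with $|U|\le\kappa|W|$. If $x\in E$ is not in $S+W+X$, then $x+W\subseteq U$. Among these sets $x+W$ choose a maximal disjoint family $x_i+W$. It has at most $\kappa$ members, and every such $x$ lies in one of the sets $x_i+W+W$. Since $\kappa\ge1$, the bound follows.
\end{proof}

The second is a local form of \eqref{f:basic}.

\begin{lemma}\label{l:local}
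Let $P$ be a system and $r,s,m,m'>0$. Let $E'\subseteq E$ and $F'\subseteq F$ be non--empty sets such that
\[
|E\cap(x+P_s)|\ge m\quad(x\in E')\,,\qquad|F\cap(y+P_s)|\ge m'\quad(y\in F')\,.
\]
Then there are $E''\subseteq E'$ with $|E''|\ge|E'|/2$ and $Y\subseteq\Gr$ such that
\[
E''+F'+P_r\subseteq E+F+Y\,,\qquad|Y|\le\frac{|P_{r+2s}|}m\log\frac{6|P_{r+s}|}{m'}\,.
\]
\end{lemma}
\begin{proof}
Put $\kappa=|P_{r+2s}|/m\ge1$, and let $Y$ consist of $\lceil\kappa\log(2|P_{r+s}|/m')\rceil$ independent uniform elements of $P_{r+2s}$. Let $x\in E'$. Each point of $x+P_{r+s}$ lies in $E+v$ for at least $m$ values $v\in P_{r+2s}$. Hence the expected size of $(x+P_{r+s})\setminus(E+Y)$ is at most $m'/2$. Let $E''$ be the set of $x\in E'$ for which this size is less than $m'$. By Markov's inequality we can fix $Y$ with $|E''|\ge|E'|/2$.

Now take $x\in E''$, $y\in F'$ and $z\in P_r$. There are at least $m'$ points $x+y+z-y'$ with $y'\in F\cap(y+P_s)$, and all of them lie in $x+P_{r+s}$. So one of them belongs to $E+Y$, and $x+y+z\in E+F+Y$.
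\end{proof}

Now we show that a mismatch between the local sizes of two sets makes the covering number of their sum small.

\begin{proposition}\label{p:comparison}
Let $E,F\subseteq\Gr$ have densities at least $\gamma>0$, let $P$ have dimension at most $d$, and let $r,u>0$. Suppose that $|F\cap(y+P_r)|\le u$ for at least $|F|/10$ points $y\in F$. Then
\[
\cov(E+F)\le2^{O(d)}\log^2(e/\gamma)\cdot\frac N{|F|}\cdot\frac u{\o_E(P_r)}\,.
\]
\end{proposition}
\begin{proof}
Put $m=\o_E(P_r)/2$ and $E'=\{x\in E:|E\cap(x+P_r)|\ge m\}$. By averaging and Lemma \ref{l:counts}$(i)$,
\[
|E'|\ge m|E|/|P_r|\ge\gamma^22^{-d-1}N\,.
\]
Put $m'=\gamma2^{-d}|P_r|/20$ and $F'=\{y\in F:m'\le|F\cap(y+P_r)|\le u\}$. Parts $(i)$ and $(ii)$ of Lemma \ref{l:counts} give $|F'|\ge|F|/20$ and $|F'+P_r|\ge2^{-d}|F'||P_r|/u$. By Lemma \ref{l:local} with $s=r$ we have
\[
(F'+P_r)+E''\subseteq E+F+Y\,,\qquad|Y|\le2^{O(d)}\log(e/\gamma)\frac{|P_r|}{\o_E(P_r)}\,,
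\]
where $|E''|\ge|E'|/2$. It remains to apply \eqref{f:basic} to the sets $F'+P_r$ and $E''$, in this order.
\end{proof}

Finally, we need random characters that are almost trivial on $P_r$ but detect any point outside a slightly larger set $P_R$. The first part of the proof is the standard annihilator estimate of Green and Konyagin \cite{GK}.

\begin{lemma}\label{l:characters}
Let $P$ have dimension at most $d$, let $r>0$, $0<\eta\le1$ and $R\ge2^{14}d^2r/\eta$. There is a random character $\chi$ of $\Gr$ such that always $|\chi(z)-1|\le\eta$ for all $z\in P_r$, and
\[
\mathbb P(|\chi(z)-1|\le1)\le3/4\qquad\mbox{for each }z\notin P_R\,.
\]
\end{lemma}
\begin{proof}
By Lemma \ref{l:regular} there are $r_1\le32dr/\eta$ and $r_2\le160dr_1\le R/2$ with
\[
|P_{r_1+r}|\le(1+\eta/4)|P_{r_1-r}|\,,\qquad|P_{r_2+r_1}|\le\tfrac{21}{20}|P_{r_2-r_1}|\,.
\]
Let $\varphi(\chi)\in[-1,1]$ be the average of $\chi$ over $P_{r_1}$. For $z\in P_r$ we have
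\[
|\chi(z)-1|\,|\varphi(\chi)|\le|P_{r_1}\triangle(P_{r_1}+z)|/|P_{r_1}|\le\eta/2\,.
\]
So the first property holds whenever $\varphi(\chi)\ge1/2$.

Choose $\chi$ with probability $|\sum_{x\in P_{r_2}}\chi(x)|^2/(N|P_{r_2}|)$. By orthogonality this is a probability distribution, and $\mathbb E\chi(z)=\o_{P_{r_2}}(z)$. The latter is at least $19/20$ on $P_{r_1}$. Hence $\mathbb E\varphi\ge19/20$ and $\mathbb P(\varphi\ge1/2)\ge9/10$. For $z\notin P_R$ we have $\mathbb E\chi(z)=0$, so the event $|\chi(z)-1|\le1$, which is the event ${\rm Re}\,\chi(z)\ge1/2$, has probability at most $2/3$. After conditioning on $\varphi\ge1/2$ this probability is at most $20/27<3/4$.
\end{proof}

\section{On covering numbers of sumsets}\label{sec:main}

In this section $A$ and $B$ are as in Theorem \ref{t:main}. Put
\[
L=\lceil\log(e/\beta)\rceil\,,\qquad\La=C_0L\a/\beta\,,\qquad\la=\log\La\,,
\]
where $C_0$ is a sufficiently large absolute constant. Write $X\lesssim Y$ for $X\le\la^{O(1)}Y$. Since $\la\ll\log(\a/\beta)+\log\log(16/\a)$, our task is to prove that
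\begin{equation}\label{f:goal}
\cov(A+B)\lesssim1/\a\,.
\end{equation}
The implied constants below do not depend on $C_0$.

We assume throughout that $\cov(A+B)>1/\a$. Let $(E,F)$ be either $(B,A)$ or $(A,B')$, where $B'\subseteq B$ and $|B'|\ge|B|/2$. Then $\cov(E+F)>1/\a$. So, for any system $P$ of dimension at most $d$ and any $r>0$, Proposition \ref{p:comparison} shows that
\begin{equation}\label{f:comparable}
|F\cap(y+P_r)|\ge2^{-O(d)}\La^{-2}\o_E(P_r)\quad\mbox{for at least $\tfrac9{10}|F|$ points }y\in F\,.
\end{equation}
Define the set of popular differences
\[
Q=\{z\in\Gr:\o_A(z)\ge1/L\}\,.
\]
First we find a window $K$ in which $A$ has just outgrown $Q$, and a system $P$ that models $Q$ in this window.

\begin{lemma}\label{l:window}
There are a progression system $K$ with one generator, a system $P$, an integer $T$ with $\la\le T\lesssim1$, and sets $A_1\subseteq A$, $B_1\subseteq B$ with $|A_1|\ge\frac9{10}|A|$, $|B_1|\ge\frac9{10}|B|$, such that the following holds with $n=\o_A(K_1)$.

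\noindent$(a)$ Either $K_1=\Gr$ or $|Q\cap K_4|\le\La^{-5}n$.

\noindent$(b)$ $P$ has dimension at most $T$. For all $u\ge2$ we have $P_u\subseteq K_{32u}$ and $|P_u|\le(eu)^Tn$.

\noindent$(c)$ $|A\cap(a+P_2)|\ge e^{-T}n$ for $a\in A_1$, and $|B\cap(b+P_2)|\ge e^{-T}n$ for $b\in B_1$.
\end{lemma}
\begin{proof}
We form a finite sequence of systems $K_r=H+\{jx:|j|\le r\ell\}$. Start with $H=\{0\}$, take $x\notin H$, and let $\ell=\frac12,1,2,4,\dots$ until $K_1=H+\langle x\rangle$. If this subgroup is not $\Gr$, take it as the new $H$ and repeat. If $K$ follows $K'$ in the sequence, then $K'_4\subseteq K_4$ and $K_1\subseteq K'_2$. Hence $\o_A(K_1)\ll\o_A(K'_1)$ by Lemma \ref{l:counts}$(iii)$.

Let $K$ be the first system with $|Q\cap K_4|\le\La^{-5}\o_A(K_1)$, or the last system if there is none. Then $(a)$ holds. The initial system fails this inequality, because $0\in Q$ and $\o_A(\{0\})=1$. So either $K$ or its predecessor fails it, and the set $S=Q\cap K_4$ satisfies
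\[
\La^{-6}n\le|S|\le L\,\o_A(K_4)\ll Ln\,.
\]

For any $S'\subseteq Q$ the sum over $A$ of the function $\sum_{z\in S'}1_{A+z}$ is at least $|S'||A|/L$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{f:CS}
\sum_{z,z'\in S'}\o_A(z-z')\ge|S'|^2/L^2\,.
\end{equation}
Take $S'=S$ and use the Cauchy--Schwarz inequality again. As $\o_A(z)\le1$ and $S-S\subseteq K_8$, we get
\[
|S|^4/L^4\le\o_A(K_8)\E(S)\ll n\E(S)\le\La^6|S|\E(S)\,.
\]
Thus Lemma \ref{l:Freiman} applies with $M=\La^{O(1)}$. It gives a system $P$ of dimension $\la^{O(1)}$ and a point $x$. We have $P_1\subseteq K_{16}$, and hence $P_u\subseteq K_{16\lceil u\rceil}$. Also,
\[
e^{-\la^{O(1)}}n\le|P_1|\le\La^{O(1)}|S\cap(x+P_1)|\le\La^{O(1)}n\,.
\]
Inequality \eqref{f:CS} with $S'=S\cap(x+P_1)$ yields $\o_A(P_2)\ge|S'|/L^2\ge e^{-\la^{O(1)}}n$.

By \eqref{f:comparable} for the pair $(A,B)$, nine tenths of the points $b\in B$ satisfy $|B\cap(b+P_2)|\ge e^{-\la^{O(1)}}n$. In particular, $\o_B(P_2)\ge e^{-\la^{O(1)}}n$, and \eqref{f:comparable} for the pair $(B,A)$ gives the same conclusion for $A$. So $(b)$ and $(c)$ hold with a suitable $T=\la^{O(1)}$.
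\end{proof}

Fix these objects and put $D=T^3$. Note that $T\ge\log C_0$ is large. Next we replace $A$ by a union of well separated translates of some $P_r$, at a cost which is essentially the gain in density.

\begin{lemma}\label{l:separated}
There are $s\ge2$, $r\in[Ds,2Ds]$ and $R=D^3s\le e^{O(T\log T)}$ with $|P_{r+2s}|\le2|P_{r-2s}|$, a set $Y_1\subseteq\Gr$, and a non--empty set $A_0\subseteq A$ whose non--zero differences lie outside $P_R$, such that
\begin{equation}\label{f:Y1}
A_0+B_1+P_r\subseteq A+B+Y_1\,,\qquad|Y_1|\lesssim|A_0||P_r|/|A|\,,
\end{equation}
and
\begin{equation}\label{f:A0}
|A_0|\le e^T|A|/n\,,\qquad\o_{A_0}(K_{40R})\le e^{O(T\log T)}\,.
\end{equation}
\end{lemma}
\begin{proof}
For $0\le i\le T$ put $s_i=2D^{3i}$ and $c_i(a)=|A\cap(a+P_{s_i})|$. Since $K$ has dimension at most $2$, Lemma \ref{l:counts}$(iii)$ shows that the average of $c_T$ over $A$ is at most $\o_A(K_{32s_T})\ll D^{6T}n$. Hence at least $\frac45|A|$ points $a\in A_1$ satisfy
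\[
e^{-T}n\le c_0(a)\le\dots\le c_T(a)\le D^{7T}n\,.
\]
For each of them there is $i<T$ with $c_{i+1}(a)\le D^8c_i(a)$. There are $O(T^2\log T)$ possibilities for $i$ and the dyadic range of $c_i(a)$. So we find $s=s_i$, $R=s_{i+1}$, a number $m\ge e^{-T}n$ and a set $A_2\subseteq A$ with $|A|\lesssim|A_2|$ such that
\[
|A\cap(a+P_s)|\ge m\,,\qquad|A\cap(a+P_R)|\le2D^8m\qquad(a\in A_2)\,.
\]

Choose $r$ by Lemma \ref{l:regular} with $u=Ds$, step $2s$ and $\eps=1$. Apply Lemma \ref{l:local} to $A_2\subseteq A$ and $B_1\subseteq B$ with $m'=e^{-T}n$. By Lemma \ref{l:window}$(b)$ we have $\log(6|P_{r+s}|/m')\lesssim1$. So we obtain $A_3\subseteq A_2$ with $|A_3|\ge|A_2|/2$ and a set $Y_1$ with
\[
A_3+B_1+P_r\subseteq A+B+Y_1\,,\qquad|Y_1|\lesssim|P_r|/m\,.
\]
Let $A_0$ be a maximal subset of $A_3$ whose non--zero differences lie outside $P_R$. Then $|A_3|\le2D^8m|A_0|$. Thus $|A|\lesssim m|A_0|$, and \eqref{f:Y1} follows.

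The sets $A\cap(a+P_s)$, $a\in A_0$, are disjoint and have at least $m$ elements each. Therefore $m|A_0|\le|A|$. Counting pairs of points from these sets, we also get
\[
m^2|A_0|\,\o_{A_0}(K_{40R})\le|A|\,\o_A(K_{40R+64s})\ll|A|R^2n\,.
\]
Hence $\o_{A_0}(K_{40R})\lesssim R^2n/m\le R^2e^T$, which proves \eqref{f:A0}.
\end{proof}

We can now prove the main result. The selection of a popular tuple by the pigeonhole principle, used twice below, is in the spirit of Croot and Sisask \cite{CS}.

\begin{proof}[Proof of Theorem \ref{t:main}]
We prove \eqref{f:goal} in each of three cases.

\medskip\noindent{\it Case 1: $K_1=\Gr$.}
Here $n=|A|$, so $|A_0|\le e^T$. Apply Lemma \ref{l:Rogers} with $E=\Gr$, $S=A_0+P_{r-2s}$ and $W=P_s$. By the separation of $A_0$ we have $|S|\ge|A_0||P_r|/2$. Also, $|S|/|W|\le e^T(4D)^T$. Hence $\cov(A_0+P_r)\lesssim N/(|A_0||P_r|)$, and \eqref{f:Y1} gives \eqref{f:goal}.

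\medskip
From now on we may assume that $|Q\cap K_4|\le q:=\La^{-5}n$. Put
\[
Q^*=\{z\in K_2:\o_{A_0}(z+P_R)\ge1/L\}\,.
\]
This set is symmetric and contains $0$. Since $K_2+P_R\subseteq K_{40R}$, Lemma \ref{l:window}$(b)$ and \eqref{f:A0} give
\begin{equation}\label{f:Q*}
|Q^*|\le L\sum_{z\in K_2}\o_{A_0}(z+P_R)\le L|P_R|\,\o_{A_0}(K_{40R})\le e^{\la^{O(1)}}q\,.
\end{equation}
Call $b\in B$ {\it crowded} if $|B\cap(b+Q^*)|\ge Lq$.

\medskip\noindent{\it Case 2: at least $|B|/10$ points are crowded.}
For a crowded $b$ choose $z_1,\dots,z_L\in(B-b)\cap Q^*$ one by one so that $z_i-z_j\notin Q$ for $i\ne j$. All differences lie in $K_4$, so each chosen point excludes at most $q$ candidates. Thus there are at least $q^L$ such sequences. By the pigeonhole principle and \eqref{f:Q*}, one sequence serves a set $B'$ of at least
\[
\frac{|B|}{10}\left(\frac q{|Q^*|}\right)^L\ge e^{-L\la^{O(1)}}N
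\]
points $b$. Let $Z$ be the set of its terms. Then $B'+Z\subseteq B$ and
\[
|A+Z|\ge L|A|-\binom L2\frac{|A|}L\ge\frac{L|A|}2\,.
\]
Now \eqref{f:pattern} and \eqref{f:basic} give $\cov(A+B)\le\frac2{L\a}\log(eN/|B'|)\lesssim1/\a$.

\medskip\noindent{\it Case 3: fewer than $|B|/10$ points are crowded.}
Let $B_2$ be the set of points of $B_1$ that are not crowded, so $|B_2|\ge\frac45|B|$. Apply \eqref{f:comparable} to the pair $(A,B_2)$ and the system $K$. We get $B_3\subseteq B_2$ with $|B_3|\ge|B|/2$ such that $|B_2\cap(b+K_1)|\gg\La^{-2}n=\La^3q$ for $b\in B_3$. As $C_0$ is large, this number is at least $L^2q$. Each point of $B_2$ differs by an element of $Q^*$ from fewer than $Lq$ points of $B$. So for every $b\in B_3$ we can greedily choose $z_1(b),\dots,z_L(b)\in K_1$ with $b+z_i(b)\in B_2$ and with differences outside $Q^*$. These differences lie in $K_2$, and hence
\begin{equation}\label{f:z}
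\o_{A_0}(z_i(b)-z_j(b)+P_R)<1/L\qquad(i\ne j)\,.
\end{equation}

{\it The Bohr sets.}
Put $\eta=1/D$ and $\rho=T^2$. Since $R/r\ge T^6/2$, Lemma \ref{l:characters} applies to $P$, $r$, $R$, $\eta$ with $d=T$. Let $\chi_1,\dots,\chi_\rho$ be independent copies of the random character it provides, and define
\[
V_u=\{z\in K_{uR}~:~|\chi_l(z)-1|\le u\ \mbox{ for all }l\in[\rho]\}\,.
\]
The set $K_{2uR}$ is covered by $9$ translates of $K_{uR/2}$, and the arc $\{|w|=1,\ |w-1|\le2u\}$ splits into $7$ arcs of length at most $u$. So $V_{2u}$ splits into at most $9\cdot7^\rho$ classes, each having its differences in $V_u$. Thus $V$ is a system of dimension at most $4\rho$. As $32r\le\eta R$, we also have
\begin{equation}\label{f:inclusions}
P_r\subseteq V_\eta\,,\qquad K_2\subseteq K_{\eta R}\,.
\end{equation}

For $b\in B_3$ let $\nu(b)$ be the number of quadruples $(a,a',i,j)\in A_0^2\times[L]^2$ for which
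\[
w:=a-a'+z_i(b)-z_j(b)\in V_1\,.
\]
By the separation of $A_0$ and \eqref{f:z}, at most $2L|A_0|$ quadruples have $w\in P_R$. Any other quadruple can be counted only if $a-a'\in K_{R+2}$, and then it is counted with probability at most $(3/4)^\rho$. By \eqref{f:A0} and $L\le e^T$, the expected contribution of these quadruples is at most
\[
L^2|A_0|\,e^{O(T\log T)}(3/4)^{T^2}\le L|A_0|/2\,.
\]
By Markov's inequality we can fix the characters so that $\nu(b)\le3L|A_0|$ for all $b$ in a set $B_4\subseteq B_3$ with $|B_4|\ge|B|/4$.

Since $\rho\eta=1/T$ is small, Lemma \ref{l:regular} gives $t\le1/2$ with $|V_{t+2\eta}|\le2|V_t|$. Apply Lemma \ref{l:Rogers} with $E=V_{t+\eta}$, $S=P_{r-2s}$ and $W=P_s$. By \eqref{f:inclusions} we have $E+W-S\subseteq V_{t+2\eta}$, and so we obtain a set $Y_2$ with
\begin{equation}\label{f:Y2}
V_{t+\eta}\subseteq P_r+Y_2\,,\qquad|Y_2|\lesssim|V_t|/|P_r|\,.
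\end{equation}

{\it The pattern.}
Split the unit circle into $7D$ arcs of length at most $\eta$. Classify the points $b\in B_4$ according to the arcs containing the numbers $\chi_l(z_i(b))$, $l\in[\rho]$, $i\in[L]$. The largest class $B_5$ satisfies
\[
|B_5|\ge(7D)^{-\rho L}|B|/4\ge e^{-L\la^{O(1)}}N\,.
\]
Fix $b_*\in B_5$ and put $Z=\{z_1(b_*),\dots,z_L(b_*)\}$. For every $b\in B_5$ we have $z_i(b_*)-z_i(b)\in V_\eta$ by \eqref{f:inclusions}. Hence $B_5+Z\subseteq B_1+V_\eta$. Together with \eqref{f:Y2} and \eqref{f:Y1} this gives
\begin{equation}\label{f:final}
(A_0+Z+V_t)+B_5\subseteq A_0+B_1+V_{t+\eta}\subseteq A+B+Y_1+Y_2\,.
\end{equation}
The function $\sum_{a\in A_0}\sum_{z\in Z}1_{a+z+V_t}$ has sum $L|A_0||V_t|$. Since $V_t-V_t\subseteq V_1$, the sum of its squares is at most $\nu(b_*)|V_t|$. So the Cauchy--Schwarz inequality yields
\[
|A_0+Z+V_t|\ge L|A_0||V_t|/3\,.
\]
Applying \eqref{f:basic} to the left--hand side of \eqref{f:final}, we conclude that
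\[
\cov(A+B)\le\frac{3N|Y_1||Y_2|}{L|A_0||V_t|}\log\frac{eN}{|B_5|}
\lesssim\frac{|A_0||P_r|}{|A|}\cdot\frac{|V_t|}{|P_r|}\cdot\frac N{|A_0||V_t|}=\frac1\a\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:universal}]
Passing to a subset of the larger set, assume that $|A|=|B|$. The common density is at least $1/k$, so \eqref{f:main} gives $X$ with $|X|\le k$ and $A+B+X=\Gr$. A $k$--universal set contains $g-X$ for some $g$, and $g-X$ meets $A+B$.
\end{proof}

\section{On higher sumsets}\label{sec:higher}

The proof of Theorem \ref{t:higher} is independent of the preceding sections. We reduce the problem to hitting all large combinatorial boxes, for which the random construction is standard (compare \cite{LLSZ}).

\begin{proof}[Proof of Theorem \ref{t:higher}]
Put $y_i=\max\{1,\lfloor1/(k\a_i)\rfloor\}$. A random choice gives a set $Y_i$ with $|Y_i|\le y_i$ such that the density $\a'_i$ of $A_i+Y_i$ satisfies
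\[
\a'_i\ge1-(1-\a_i)^{y_i}\ge\Big(1-\frac1{2k}\Big)y_i\a_i\ge\frac1{4k}\,.
\]
Let $h=\lceil32k^3\log(2k/\beta)\rceil$. Take independent uniform elements $w_{i,j}\in\Gr$, $i\in[k]$, $j\in[h]$, and put
\[
U_i(z)=\{j\in[h]:z-w_{i,j}\in A_i+Y_i\}\,.
\]
Call $z$ {\it $i$--bad} if $|U_i(z)|<(1-\frac1{2k})\a'_ih$. By Chernoff's inequality this has probability at most $\exp(-\a'_ih/(8k^2))\le\beta/(2k)$. Fix the $w_{i,j}$, separately for each $i$, so that there are at most $|B|/(2k)$ $i$--bad elements.

Put $v=\frac12\a'_1\cdots\a'_k$. There are at most $2^{kh}$ boxes $U_1\times\dots\times U_k\subseteq[h]^k$. A sample of $\lceil kh/v\rceil$ independent uniform points of $[h]^k$ misses a given box of size at least $vh^k$ with probability at most $e^{-kh}$. So there is a set $J$ with $|J|\le2kh/v$ that meets all such boxes.

Now let $g\in\Gr^k$. There is $b\in B$ such that $g_i-b$ is not $i$--bad for any $i$. The box $\prod_iU_i(g_i-b)$ has size at least $vh^k$, so it contains some $(j_1,\dots,j_k)\in J$. Thus $g_i\in A_i+b+Y_i+w_{i,j_i}$ for all $i$. Hence the covering number is at most
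\[
|J|\,y_1\cdots y_k\le\frac{8kh}{\a_1\cdots\a_k}\,.\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

Theorem \ref{t:main} falls short of the following statement, which would contain \eqref{f:Ruzsa} and \eqref{f:Shkredov} up to constants.

\begin{question}
Is it true that $\cov(A+B)\ll\a^{-1}\log(2\a/\beta)$ for $\a\ge\beta$, uniformly over all finite abelian groups?
\end{question}

Two things are missing. The first is to remove the term $\log\log(16/\a)$ from \eqref{f:main}. It appears because the pattern $Z$ must have about $\log(1/\beta)$ points to absorb the logarithm in \eqref{f:basic}, so differences of popularity $1/\log(1/\beta)$ have to be treated as structure. The second is to lower the exponent of $\log(\a/\beta)$ to one. Better bounds in Lemma \ref{l:Freiman} would reduce $C$, which we have not tried to optimize. They would not settle the question by this method, since the losses in \eqref{f:Y1}, in \eqref{f:Y2} and in the choice of $B_5$ are multiplied together.

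\end{document}
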